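# SHORT-RANGE CORRELATION IN JELLIUM FROM AN EXACT TWO-PARTICLE INEQUALITY

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

Many approaches to electronic structure replace the full Schrödinger equation by an equation for one or two particles in an effective potential. This is especially natural for short-range correlation, since two nearby electrons feel mainly each other. The difficulty is to account for the rest of the system, and the standard testing ground is the uniform electron gas.

Overhauser [1] represented the rest of the gas by a neutralizing sphere with the Wigner–Seitz radius $r_s$. Gori-Giorgi and Perdew [2] and Gori-Giorgi [3] solved the resulting scattering problem. They found a pair-distribution function $g(r)$ close to Monte Carlo data for $0.5\lesssim r/r_s\lesssim1$, and argued that the model should improve as the density is lowered. The potential was later made self-consistent [4], reinterpreted [5] and applied to atoms [6]. The on-top value $g(0)$ has also been estimated from ladder diagrams [7,8] and simulations [9]. None of these treatments has a proved error bound, and the proposed low-density forms of $g(0)$ range from powers of $r_s$ [1,10] to an exponential of $\sqrt{r_s}$ [7].

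In this paper a two-particle description is derived from the many-electron hamiltonian. We prove that the exact pair amplitude satisfies Overhauser's radial equation *as an inequality*, at every density and spin polarization and uniformly in the number of electrons. In Hartree atomic units, the radius of the screening sphere and the energy of the pair are

$$
D=2^{1/3}r_s,\qquad \kappa^2=\frac{52}{r_s^{2}}+\frac{9}{r_s^{3/2}}. \tag{1}
$$

It follows, with no assumption about the phase of the gas, that

$$
g(0)\le C(1+r_s)^{10}\,e^{-\gamma\sqrt{r_s}},\qquad \gamma=\frac{3\ln(2+\sqrt3)}{2^{1/3}}=3.135\ldots \tag{2}
$$

The model of Refs. [1–3] decays with an exponent of at most $2.794$. We show that at low density it overestimates $g(r)$ by an exponentially large factor on the whole range $0\le r\le r_s$.

The closest rigorous work is that of Leggett and Baym [11]. They bounded tunnelling in a many-body system through the lowest energy at fixed pair separation, using measured binding energies as input. Here that energy is bounded from first principles, including the cost of Fermi statistics. Differential inequalities for the square root of a density are due to M. and T. Hoffmann-Ostenhof [12]. Our use of superharmonicity follows Lieb's separation argument for classical jellium (Lemma 25 of Ref. [13]) and Thoma's isotropic averaging [14]. Di Marino, Gerolin and Nenna [15] estimated close encounters for minimizers of the Levy–Lieb functional at fixed particle number. To our knowledge, no bound like Eq. (2) has been proved for the electron gas.

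## 2. PAIR DENSITIES AND NOTATION

Consider $N=N_\uparrow+N_\downarrow$ electrons in a periodic cube of side $L$, at density $n=N/L^3=3/(4\pi r_s^3)$. We take $N\ge4$, so that $D<L/2$. The normalized wavefunction $\Psi$ is antisymmetric in the positions of each spin species.

Select two electrons with spins $\sigma,\sigma'$, and write $X$ for the positions of the others. For $r=|\mathbf r|<L/2$, set

$$
\psi(\mathbf r)=\Psi(\mathbf R-\tfrac12\mathbf r,\ \mathbf R+\tfrac12\mathbf r,\ X).
$$

Let $\|\cdot\|$ be the $L^2$ norm in $(\mathbf R,X)$, and let $\langle\cdot\rangle_r$ be the average over the directions of $\mathbf r$. The system-averaged and spherically averaged pair-distribution functions are

$$
g_{\sigma\sigma'}(r)=L^3\Big(1-\frac{\delta_{\sigma\sigma'}}{N_\sigma}\Big)\big\langle\|\psi\|^2\big\rangle_r,\qquad
g=\sum_{\sigma\sigma'}\frac{N_\sigma N_{\sigma'}}{N^2}\,g_{\sigma\sigma'}. \tag{3}
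$$

For a radial function $F$ supported in $r<L/2$,

$$
\Big\langle\Psi\Big|\sum_{i<j}F(\mathbf r_i-\mathbf r_j)\Big|\Psi\Big\rangle=\frac{Nn}{2}\int F(r)\,g(r)\,d\mathbf r. \tag{4}
$$

The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

## 3. JELLIUM AND THE OVERHAUSER MODEL

Up to an additive constant, the jellium hamiltonian is

$$
H=-\frac12\sum_i\Delta_i+\sum_{i<j}v(\mathbf r_i-\mathbf r_j),\qquad -\Delta v=4\pi\big(\delta-L^{-3}\big), \tag{5}
$$

where $v$ is periodic and has zero mean. From now on $\Psi$ is any ground state at the given $(N_\uparrow,N_\downarrow)$, and $E$ is its energy. We use two standard facts:

- Coulomb eigenfunctions are Lipschitz continuous [16].
- The Madelung constant $\lim_{r\to0}[v(\mathbf r)-1/r]=-2.837\ldots/L$ is negative [17].

The Overhauser potential of a sphere of radius $A$ vanishes for $r>A$. For $r\le A$ it is

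$$
V_A(r)=\frac1r+\frac{r^2}{2A^3}-\frac{3}{2A}=\frac{(A-r)^2(2A+r)}{2rA^3}. \tag{6}
$$

It decreases with $r$, increases with $A$, and lies between $0$ and $1/r$. A primitive of $(1-s)\sqrt{(2+s)/s}$ is $\frac12(1-s)\sqrt{s(2+s)}+\frac32\operatorname{arcosh}(1+s)$, so

$$
2\int_0^A\sqrt{V_A}\,dr=\gamma_0\sqrt A,\qquad \gamma_0=\frac{3}{\sqrt2}\ln(2+\sqrt3)=2.793\ldots \tag{7}
$$

The constant in Eq. (2) is $\gamma=2^{1/6}\gamma_0$.

In the model [2,3], the pair distribution $g^{A}$ of the unpolarized gas is a sum of squared partial waves in the potential $V_A$. The sum is averaged over relative momenta $0<k\le k_F=(9\pi/4)^{1/3}/r_s$. Keeping only the $s$ wave gives

$$
g^{A}(r)\ge\tfrac12\,\big\langle\mathcal R_k(r)^2\big\rangle_k. \tag{8}
$$

Here $kr\,\mathcal R_k$ is the regular solution of $u''=(V_A-k^2)u$ that equals $\sin(kr+\delta_0)$ for $r\ge A$. Overhauser's choice is $A=r_s$.

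## 4. A TWO-ELECTRON INEQUALITY FOR THE EXACT GROUND STATE

We first study the gas with some electrons replaced by fixed charges. Let $m=(m_\uparrow,m_\downarrow)$ give the numbers of mobile electrons, and let $Z$ be a finite set of fixed unit negative charges. The hamiltonian $H_m(Z)$ consists of the kinetic energy of the mobile electrons and the interaction $v$ between *all* pairs of charges. Its lowest fermionic energy is $E_m(Z)$.

### 4.1. Releasing one fixed charge

Suppose that $\mathbf y_0\notin Z$, and that there are $N$ charges in all, counting one at $\mathbf y_0$. We show that turning this charge into an electron of either spin $\sigma$ costs at most $\kappa^2/2$:

$$
E_{m+\sigma}(Z)\le E_m(Z\cup\{\mathbf y_0\})+\tfrac12\kappa^2. \tag{9}
$$

Let $\mathbf x_j$ be the positions of the mobile electrons, and let $U(\mathbf y)$ be the potential at $\mathbf y$ due to these electrons and to $Z$. Then $H_m(Z\cup\{\mathbf y\})=H_m(Z)+U(\mathbf y)$, and $\Delta U\le4\pi n$ by Eq. (5). Hence the mean of $U$ over a sphere of radius $s$ exceeds its value at the center by at most $s^2/(2r_s^3)$.

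**The trial state.** Take the lowest orbital of a hard sphere of radius $t$,

$$
\varphi_t(\mathbf x)=\frac{\sin(\pi x/t)}{\sqrt{2\pi t}\;x}\quad(x\le t),\qquad \varphi_t(\mathbf x)=0\quad(x>t).
$$

It is normalized, and elementary integration gives

$$
\int|\nabla\varphi_t|^2=\frac{\pi^2}{t^2},\qquad
\int(\partial_t\varphi_t)^2=\frac{\pi^2/3+1/4}{t^2},\qquad
\int x^2\varphi_t^2=\Big(\frac13-\frac1{2\pi^2}\Big)t^2<0.3\,t^2. \tag{10}
$$

Fix a point $\mathbf y\notin Z$ and a length $0<a\le r_s$. Let $t(X)$ be the smaller of $a$ and the distance from $\mathbf y$ to the nearest mobile electron of spin $\sigma$. (Trial functions built on nearest-neighbor distances go back to Dyson [18].)

Let $\Phi(X)$ be a smooth normalized fermionic state that vanishes whenever some $\mathbf x_j$ is near $\mathbf y$. Define

$$
\Xi(\mathbf x,X)=\varphi_{t(X)}(\mathbf x-\mathbf y)\,\Phi(X).
$$

This function is normalized and Lipschitz, and it has the antisymmetry of $\Phi$ in $X$. Wherever it is nonzero, the new electron is strictly closer to $\mathbf y$ than every other electron of spin $\sigma$. The terms produced by antisymmetrizing $\Xi$ therefore do not overlap, and antisymmetrization leaves its energy unchanged.

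In the kinetic energy of the old electrons, the cross term vanishes because $\int\varphi_t\,\partial_t\varphi_t=0$. Moreover $|\nabla_Xt|\le1$, and $\nabla_Xt=0$ almost everywhere on $\{t=a\}$. By Eq. (10), the added kinetic energy at given $X$ is at most $5/a^2$ if $t=a$, and at most $7/t^2$ if $t<a$. In both cases it is bounded by $5/a^2+\sum_jq(\mathbf x_j-\mathbf y)$, where

$$
q(\mathbf z)=\frac7{z^2}-\frac5{a^2}\quad(z<a),\qquad q(\mathbf z)=0\quad(z\ge a).
$$

The potential energy of the new electron is at most $U(\mathbf y)+0.15\,a^2/r_s^3$. Thus

$$
E_{m+\sigma}(Z)\le\Big\langle\Phi\Big|H_m(Z)+U(\mathbf y)+\sum_jq(\mathbf x_j-\mathbf y)\Big|\Phi\Big\rangle+\frac5{a^2}+\frac{0.15\,a^2}{r_s^3}. \tag{11}
$$

The states $\Phi$ used here are dense in the fermionic $H^1$ space, since the sets $\mathbf x_j=\mathbf y$ have codimension three. By Hardy's inequality the right side is continuous in $H^1$. So Eq. (11) holds for every normalized fermionic $\Phi\in H^1$ and every $\mathbf y\notin Z$.

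**Removing the Pauli cost.** The term $q$ is the price of the exclusion principle. We now show that it is offset by the Coulomb energy gained on smearing the point $\mathbf y$. Put

$$
Y(\mathbf z)=\frac{e^{-\lambda z}}{z},\qquad \mu=\frac{\lambda^2}{4\pi}\,Y,
$$

so that $\mu$ is a probability density on $\mathbb R^3$. Let $Y_L$ be the sum of the periodic images of $Y$. Comparing Fourier coefficients gives

$$
\mu*v=v-Y_L+\frac{4\pi}{\lambda^2L^3}. \tag{12}
$$

The mean of $Y$ over a sphere of radius $s$ centered at $\mathbf z$ is

$$
\frac{e^{-\lambda\max(s,z)}\,\sinh[\lambda\min(s,z)]}{\lambda sz}\ \le\ Y(\mathbf z)\,\frac{\sinh\lambda s}{\lambda s}.
$$

Choose $\lambda^{-2}=7a+a^2/4$. Then $\lambda a\le2$, so $\sinh(\lambda s)/(\lambda s)\le1+s^2/a^2$ for $s\le a$. Consequently

$$
\mu*q\le\lambda^2Y\int_0^a\Big(7-\frac{5s^2}{a^2}\Big)\Big(1+\frac{s^2}{a^2}\Big)ds=\frac{20}{3}\,a\lambda^2\,Y\le Y. \tag{13}
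$$

Now average Eq. (11) over $\mathbf y$ with weight $\mu(\mathbf y-\mathbf y_0)$, keeping $\Phi$ fixed and extending $q$ periodically. By Eq. (12), the average of $U$ is at most

$$
U(\mathbf y_0)-\sum_jY_L(\mathbf x_j-\mathbf y_0)+\frac{4\pi n}{\lambda^2}.
$$

By Eq. (13), the negative sum here absorbs the average of $\sum_jq$, however many electrons are nearby. Minimizing over $\Phi$, we obtain

$$
E_{m+\sigma}(Z)-E_m(Z\cup\{\mathbf y_0\})\le\frac5{a^2}+\frac{21a+0.9\,a^2}{r_s^3}.
$$

Finally take $a^{-2}=r_s^{-2}+\frac12r_s^{-3/2}$. Then $a\le r_s$ and $a^2\le2r_s^{3/2}$, so the right side is at most $26\,r_s^{-2}+4.3\,r_s^{-3/2}\le\kappa^2/2$. This proves Eq. (9).

### 4.2. Two fixed charges

Let $m$ describe the $N-2$ electrons other than the selected pair. Write

$$
h(\mathbf R,\mathbf r)=H_m(\{\mathbf R-\tfrac12\mathbf r,\ \mathbf R+\tfrac12\mathbf r\}).
$$

Applying Eq. (9) twice gives the operator inequality

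$$
h(\mathbf R,\mathbf r)\ge E-\kappa^2. \tag{14}
$$

This can be improved when the two charges are close. The part of $h$ that depends on $\mathbf r$ is

$$
\Omega(\mathbf r)=v(\mathbf r)+\sum_{j=1}^{N-2}\big[v(\mathbf R-\tfrac12\mathbf r-\mathbf x_j)+v(\mathbf R+\tfrac12\mathbf r-\mathbf x_j)\big].
$$

For $r<L/2$, Eq. (5) gives, in the sense of distributions,

$$
\Delta_{\mathbf r}\Omega\le-4\pi\delta+\frac{4\pi}{L^3}+2(N-2)\cdot\frac14\cdot\frac{4\pi}{L^3}=-4\pi\delta+2\pi n.
$$

The expression in Eq. (6) has Laplacian $-4\pi\delta+3/A^3$, and $3/A^3=2\pi n$ precisely when $A=D$. So $\Omega$ minus this expression, with $A=D$, is superharmonic near the closed ball $r\le D$. Since $V_D(D)=0$,

$$
\Omega(\mathbf r)\ge V_D(r)+\int_{r'=D}P(\mathbf r,\mathbf r')\,\Omega(\mathbf r')\,dS',\qquad 0<r<D. \tag{15}
$$

Here $P$ is the Poisson kernel of the ball. It is positive, has unit integral, and does not depend on $X$. We may therefore add the rest of $h$ to both sides and apply Eq. (14) at each $\mathbf r'$. The result is

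$$
h(\mathbf R,\mathbf r)\ge E+V_D(r)-\kappa^2,\qquad 0<r<D. \tag{16}
$$

The factor $2^{1/3}$ arises because both electrons move, each by half the change in $\mathbf r$. The corresponding term $r^2/(4r_s^3)$ in $V_D$ is familiar from the classical plasma [19]. For two electrons alone in a uniform background, the relative potential is exactly $1/r+r^2/(4r_s^3)$, and Eq. (15) is an equality.

### 4.3. The radial inequality

In the pair coordinates, $H=-\Delta_{\mathbf r}-\frac14\Delta_{\mathbf R}+h(\mathbf R,\mathbf r)$. Let $\eta(r)\ge0$ be Lipschitz, with compact support in $(0,D)$. Multiply $(H-E)\Psi=0$ by $\eta\Psi^*$, integrate, and take the real part.

At fixed $\mathbf R$ and $\mathbf r$, $\Psi$ is a fermionic function of $X$, so Eq. (16) applies. Dropping the nonnegative center-of-mass kinetic energy leaves

$$
\int\Big[\tfrac12\nabla\eta\cdot\nabla\|\psi\|^2+\eta\,\|\nabla_{\mathbf r}\psi\|^2+\eta\,(V_D-\kappa^2)\|\psi\|^2\Big]d\mathbf r\le0. \tag{17}
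$$

Set $f(r)=\langle\|\psi\|^2\rangle_r^{1/2}$, which is Lipschitz. By the Schwarz inequality, the radial derivative contributes at least $f'^2$ to $\langle\|\nabla_{\mathbf r}\psi\|^2\rangle_r$. For parallel spins $\psi$ is odd in $\mathbf r$ and has no $s$ wave, so the angular derivatives contribute at least $2f^2/r^2$. With

$$
Q_\ell=V_D+\frac{\ell(\ell+1)}{r^2}-\kappa^2,
$$

Eq. (17) gives

$$
\int_0^D\big[(\eta f)'f'+\eta\,Q_\ell f^2\big]\,r^2dr\le0.
$$

This holds with $\ell=0$ for any pair, and with $\ell=1$ for parallel spins.

To allow for zeros of $f$, take $\eta=\xi/f_\epsilon$. Here $\xi\ge0$ is a smooth test function and $f_\epsilon=(f^2+\epsilon^2)^{1/2}$. Then

$$
(\eta f)'f'=\frac{\xi'ff'}{f_\epsilon}+\frac{\xi\epsilon^2f'^2}{f_\epsilon^3}.
$$

Drop the last term and let $\epsilon\to0$, recalling that $f'=0$ almost everywhere on $\{f=0\}$. We get $\int(\xi'f'+Q_\ell\,\xi f)\,r^2dr\le0$, which means $(rf)''\ge Q_\ell\,rf$.

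Let $u_\ell=rR_\ell$ solve $u_\ell''=Q_\ell u_\ell$, with $R_\ell\sim r^\ell$ at the origin. Let $\rho_\ell$ be its first positive zero, or $D$ if it has none in $(0,D)$. On $(0,\rho_\ell)$ the Wronskian $(rf)'u_\ell-rf\,u_\ell'$ has a nonnegative distributional derivative. It tends to zero at the origin, because $f$ is Lipschitz. The Wronskian is therefore nonnegative, and $f/R_\ell$ is nondecreasing. We have proved the following.

**Result I.** *For all $r_s>0$, $N\ge4$ and $(N_\uparrow,N_\downarrow)$, every ground state satisfies*

$$
\Big[\frac{d^2}{dr^2}-\frac{\ell(\ell+1)}{r^2}-V_D(r)+\kappa^2\Big]\,r\sqrt{g_{\sigma\sigma'}(r)}\ \ge\ 0,\qquad 0<r<D, \tag{18}
$$

*in the sense of distributions, with $\ell=0$ for any spins and with $\ell=1$ for parallel spins. The ratios $g_{\sigma\sigma'}/R_0^2$ and $g/R_0^2$ are nondecreasing on $[0,\rho_0)$. The ratio $g_{\sigma\sigma}/R_1^2$ is nondecreasing on $(0,\rho_1)$.*

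In particular, $g(r)\ge g(0)R_0(r)^2$ for $r<\rho_0$. Since $R_0^2=1+r+O(r^2)$, this bound has exactly the slope required by the cusp condition [20].

## 5. BOUNDS ON THE PAIR DISTRIBUTION

In this section we fix the scale of $g$ by an energy estimate, solve Eq. (18) at low density, and compare the outcome with the model.

### 5.1. Normalization

Let $T_0$ be the lowest kinetic energy at the given $(N_\uparrow,N_\downarrow)$. A plane-wave determinant with this kinetic energy has zero direct energy and nonpositive exchange energy, so $E\le T_0$. The kinetic energy of $\Psi$ is at least $T_0$. Hence $\langle\Psi|\sum_{i<j}v|\Psi\rangle\le0$.

We now apply Onsager's positivity argument [21] to Eq. (12), this time with $\lambda=1/r_s$. The Fourier coefficients of $\mu*v$ are nonnegative, so

$$
\sum_{i<j}(\mu*v)(\mathbf r_i-\mathbf r_j)\ge-\frac N2(\mu*v)(0).
$$

The Madelung constant is negative and $Y_L\ge Y$, so $(\mu*v)(0)\le\lambda+4\pi/(\lambda^2L^3)$. Summing Eq. (12) over pairs then gives

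$$
\Big\langle\Psi\Big|\sum_{i<j}Y_L\Big|\Psi\Big\rangle\le\frac N2\Big(\lambda+\frac{4\pi n}{\lambda^2}\Big).
$$

By Eq. (4), $\int_0^Dr\,g(r)\,e^{-r/r_s}dr\le\frac43r_s^2$. Since $\frac43e^{2^{1/3}}<5$,

$$
\int_0^Dr\,g(r)\,dr\le5r_s^2. \tag{19}
$$

Together with Result I, this bounds the exact $g$ by a two-particle wavefunction at every density:

$$
g(r)\le\frac{5r_s^2\,R_0(r)^2}{\int_r^{\rho_0}s\,R_0(s)^2\,ds},\qquad 0\le r<\rho_0. \tag{20}
$$

Because $V_D\ge0$, Sturm comparison gives $R_0(s)\ge\sin(\kappa s)/(\kappa s)$ for $s<\pi/\kappa$, and $\pi/\kappa<D$. At $r=0$ the denominator in Eq. (20) is thus at least $1/(2\kappa^2)$, so

$$
g(0)\le10\,\kappa^2r_s^2. \tag{21}
$$

### 5.2. Low density

Let $r_s\ge400$, so that $\kappa^2\le12\,r_s^{-3/2}$. From Eq. (6),

$$
V_D(r)\ge\frac{3(D-r)^2}{4r_s^3},\qquad 0<r\le D. \tag{22}
$$

Put $b=D-4r_s^{3/4}$ and $b'=b-1$. Then $b'\ge r_s/3$, and $Q_0\ge0$ on $(0,b]$.

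Since $(r^2R_0')'=r^2Q_0R_0$, the function $R_0$ is positive and nondecreasing on $[0,b]$. By Result I, $g$ is nondecreasing there too. Restricting Eq. (19) to $[b',b]$ gives $b'g(b')\le5r_s^2$, and so

$$
b'^{\,2}g(b')\le7r_s^3. \tag{23}
$$

Fix $r\le b$ and let $p=\sqrt{Q_0(r)}$. As $Q_0$ is decreasing, $u_0''\ge p^2u_0$ on $(0,r)$. Thus $(u_0'-pu_0)'\ge-p\,(u_0'-pu_0)$ there. The quantity $u_0'-pu_0$ starts at $1$, so it stays positive. This shows that $u_0'/u_0\ge\sqrt{Q_0}$ throughout $(0,b]$.

Result I and Eq. (23) now give, for $1\le r\le b'$,

$$
g(r)\le r^2g(r)\le7r_s^3\exp\Big(-2\int_r^{b'}\sqrt{V_D-\kappa^2}\,ds\Big). \tag{24}
$$

It remains to simplify the exponent.

- By Eq. (22), $\sqrt{V_D}-\sqrt{V_D-\kappa^2}\le\kappa^2/\sqrt{V_D}\le8\sqrt3/(D-s)$. Also $\int_0^bds/(D-s)\le\frac14\ln r_s$. Removing $\kappa^2$ from Eq. (24) therefore costs a factor of at most $r_s^{4\sqrt3}\le r_s^7$.
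- On $[b',D]$ we have $V_D\le C(D-s)^2/r_s^3$ and $D-s\le5r_s^{3/4}$. Extending the integral up to $D$ costs a constant factor.
- For $r<1$ we use $g(r)\le g(1)$ and $\int_0^1\sqrt{V_D}\,ds\le2$. This costs another constant factor.

**Result II.** *For $r_s\ge400$, $N\ge4$ and any spin polarization, $g$ is nondecreasing on $[0,D-4r_s^{3/4}]$, and*

$$
g(r)\le C\,r_s^{10}\exp\Big(-2\int_r^D\sqrt{V_D(s)}\,ds\Big),\qquad 0\le r\le D-5r_s^{3/4}. \tag{25}
$$

At $r=0$, Eqs. (25) and (7) give Eq. (2) for $r_s\ge400$. Equation (21) gives it for $r_s<400$. No constant depends on $N$, so the bounds hold for every thermodynamic limit of $g$.

### 5.3. Comparison with the Overhauser model

To compare the two we need a lower bound on the model. Let $A=\alpha r_s$ with fixed $0<\alpha<2^{1/3}$, and take $r_s$ large enough that $A\ge1$ and $k_F\le1$.

Let $w$ solve $w''=(V_A-k^2)w$ with $w(0)=0$ and $w'(0)=1$. Matching at $r=A$ gives

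$$
\mathcal R_k(r)^2=\frac{w(r)^2}{r^2\,[k^2w(A)^2+w'(A)^2]}. \tag{26}
$$

We first bound $w'/w$. Since $V_A\ge0$ and $kA\le k_FD<2.42<\pi$, Sturm comparison gives

$$
w\ge\frac{\sin kr}{k}>0,\qquad \frac{w'}{w}\ge k\cot kr\qquad\text{on }(0,A].
$$

On $(0,1]$ we have $|V_A-k^2|\le1+1/r$, so $w$ and $w'$ are bounded there by Gronwall's inequality. In particular $w'(1)/w(1)\le C$. For $r\ge1$, the function $y=w'/w$ obeys $y'\le1-y^2$. Together these facts give $|w'/w|\le C$ on $[1,A]$.

Next consider $\mathcal E=(V_A+k_F^2)\,w^2+w'^2$. Because $V_A$ is decreasing,

$$
\mathcal E'\le4(V_A+k_F^2)\,|ww'|\le2\big(\sqrt{V_A}+k_F\big)\,\mathcal E.
$$

The bracket in Eq. (26) is at most $\mathcal E(A)$, while $\mathcal E(r)\le Cw(r)^2$ on $[1,A]$. Hence

$$
\mathcal R_k(r)^2\ge c\,r^{-2}\exp\Big(-2\int_r^A\sqrt{V_A}\,ds\Big),\qquad 1\le r\le A.
$$

For $r\le1$, the bounds $w(r)\ge r/2$ and $w(1)\le C$ give $\mathcal R_k(r)^2\ge c\,\mathcal R_k(1)^2$. All these estimates are uniform in $k$, so Eq. (8) yields

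$$
g^{A}(r)\ge\frac{c}{(1+r)^2}\exp\Big(-2\int_r^A\sqrt{V_A}\,ds\Big),\qquad 0\le r\le A. \tag{27}
$$

Divide Eq. (25) by Eq. (27). Use $V_D\ge V_A$ on $(0,A)$ and Eq. (22) on $(A,D)$. At contact, use Eq. (7) instead.

**Result III.** *For fixed $0<\alpha<2^{1/3}$ and all sufficiently large $r_s$, uniformly in $N$,*

$$
\sup_{0\le r\le A}\frac{g(r)}{g^{A}(r)}\le C\,r_s^{12}\exp\Big[-\frac{\sqrt3}{2}\,(2^{1/3}-\alpha)^2\sqrt{r_s}\Big], \tag{28}
$$

$$
\frac{g(0)}{g^{A}(0)}\le C\,r_s^{10}\exp\Big[-\gamma_0\,(2^{1/6}-\sqrt\alpha)\sqrt{r_s}\Big]. \tag{29}
$$

For Overhauser's radius, $\alpha=1$, the coefficients of $\sqrt{r_s}$ are $0.058\ldots$ and $0.342\ldots$ Both $g$ and $g^A$ become small as the density decreases, but the relative error of the model diverges. A potential of the form (6) with $A\propto r_s$ can be asymptotically correct only if its sphere has at least twice the Wigner–Seitz volume.

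Equation (2) also excludes every power-law form of $g(0)$ at large $r_s$, including those of Refs. [1,10]. It is compatible with Yasuhara's ladder approximation [7], whose exponent is $8\pi^{-1/2}(4/9\pi)^{1/6}\approx3.26$.

## 6. SUMMARY AND CONCLUSIONS

The two-particle picture of short-range correlation in jellium holds for the exact ground state as the inequality (18). Its potential is Overhauser's, with the screening volume doubled, and it is obtained without fitting or any assumption about three-electron probabilities. At low density the pair distribution is monotonic out to nearly $2^{1/3}r_s$, and it is exponentially small in $\sqrt{r_s}$ at every fixed smaller value of $r/r_s$. The original model overestimates it there by an exponentially large factor.

The main limitation is that the estimates are one-sided. We have not shown that $\gamma$ is the true exponent, and tunnelling estimates that assume a lattice [22] suggest that it is not. The constants in $\kappa^2$ and the powers of $r_s$ are also crude. The bounds therefore do not compete numerically with the model at metallic densities, and they do not conflict with its success there. A larger exponent would require information on how the surrounding electrons rearrange as the pair separates, since Eq. (15) uses only the density of the background.
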